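# Sharp exponents for small lifts in adelic homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohammadi, Salehi Golsefidy and Thilmany proved that every point of an adelic homogeneous space has a lift of polynomial size that is integral away from one small prime. We obtain the asymptotically optimal size of this prime, remove the loss at the real place, and replace their unspecified exponents by explicit ones. The exponent of the height of the point can be taken to be $N-1$, which is optimal. The exponent of the height of the group is $N-1+\varepsilon$, also optimal, apart from one family of groups where we lose a factor $32/25$ unless the Ramanujan conjecture is assumed.

## 1. Introduction

As in [MST], a *datum* consists of a connected, simply connected $\mathbb Q$-group $G$ whose radical $R$ is unipotent, and a $\mathbb Q$-homomorphism $\iota:G\to \mathrm{SL}_N$ with finite central kernel. Let $T=\operatorname{ht}(G)$ be the height of the rational subspace $\operatorname{Lie}\iota(G)\subset\mathfrak{sl}_N$, and define $\operatorname{ht}(R)$ likewise. For $g\in G(\mathbb A)$ put, using maximum norms,
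$$|g|_v=\max\{\|\iota(g_v)\|_{\rm op},\|\iota(g_v)^{-1}\|_{\rm op}\},\qquad \operatorname{ht}(g)=\max_{0\ne w\in\mathbb Q^N}\prod_v\|\iota(g_v)w\|_v^{-1}.$$
Thus $|g|_q=1$ means $\iota(g_q)\in\mathrm{SL}_N(\mathbb Z_q)$.

Let $Y$ be the image of $G(\mathbb A)$ in $\mathrm{SL}_N(\mathbb A)/\mathrm{SL}_N(\mathbb Q)$. Normalize Haar measure on $\iota(G(\mathbb A))$ so that $Y$ has mass one. Then $\operatorname{vol}(Y)$ is the reciprocal of the measure of $\iota(G(\mathbb A))\cap\Omega$, where $\Omega$ is the product of a fixed bounded identity neighbourhood in $\mathrm{SL}_N(\mathbb R)$ with $\mathrm{SL}_N(\widehat{\mathbb Z})$. Put $\operatorname{ht}(Y)=\max\{T,\operatorname{vol}(Y)\}$.

### Previous results

The main theorem of [MST, Theorem 1.5] provides an unspecified $\kappa=\kappa(N)$ and a prime $p\ll(\log\operatorname{ht}Y)^2$ such that every $g\in G(\mathbb A)$ admits $\gamma\in G(\mathbb Q)$ with
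$$|g\gamma|_q=1\ \ (q\ne p),\qquad |g\gamma|_\infty\ll(\log \operatorname{ht}Y)^\kappa,\qquad |g\gamma|_p\ll\operatorname{ht}(g)^\kappa\operatorname{ht}(Y)^\kappa .$$
For semisimple $G$, volume and height are polynomially comparable, again with unspecified exponents; see [EMMV, Appendix B] and [ELMW, Proposition 3.1]. To my knowledge these are the best results that are uniform in the datum. Explicit exponents for related problems are known for orthogonal groups [LM], Eichler orders [St], and congruence subgroups of a fixed group [GN, KV].

### New results

Let $\theta\in[0,7/64]$ be an admissible exponent towards the Ramanujan conjecture for $\mathrm{GL}_2/\mathbb Q$ at finite places. The value $7/64$ is admissible [KS]. Put
$$\beta=\begin{cases}(1-2\theta)^{-1}\le 32/25&\text{if some $\mathbb Q$-simple factor of $G/R$ has real points }\mathrm{SL}_2(\mathbb R),\\ 1&\text{otherwise.}\end{cases}$$

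**Theorem A.** *Let $N\ge2$ and $\varepsilon>0$. For every datum there is a prime*
$$p\le(1+\varepsilon)\log T+O_{N,\varepsilon}(1)$$
*with the following property. For every $g\in G(\mathbb A)$ there is $\gamma\in G(\mathbb Q)$ such that*
$$|g\gamma|_q=1\ \ (q\neq p),\qquad \|\iota(g\gamma)_\infty-1\|\le\varepsilon,\qquad |g\gamma|_p\ll_{N,\varepsilon}\Phi(g)\,T^{\beta(N-1)+\varepsilon},$$
*where*
$$\Phi(g)=\min\bigl\{\operatorname{ht}(g)^{N-1}\operatorname{ht}(R)^{N^2/4},\ \operatorname{ht}(g)^{N^3}\bigr\}.$$
*In particular, $\Phi(g)=\operatorname{ht}(g)^{N-1}$ if $G$ is semisimple. If $G/R$ is $\mathbb Q$-anisotropic, $\Phi(g)$ can be replaced by $1$.*

To state optimality, fix $b\ge1$. Call $\gamma\in G(\mathbb Q)$ *$p$-admissible* for $g$ if $|g\gamma|_\infty\le b$ and $|g\gamma|_q=1$ for all primes $q\ne p$.

**Theorem B.**

1. *For $N\ge2$ there are data with $T\to\infty$ such that, for every prime $p$, some $g$ with $\operatorname{ht}(g)\ll_N1$ satisfies $|g\gamma|_p\gg_{N,b}T^{N-1}$ for all $p$-admissible $\gamma$.*
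2. *For $G=\mathrm{SL}_N$ there are $g$ of arbitrarily large height with $|g\gamma|_p\ge\operatorname{ht}(g)^{N-1}/b$ for all $p$ and all $p$-admissible $\gamma$.*
3. *For $N\ge3$ there are data with $T\to\infty$ such that, if every $g$ has a $p$-admissible $\gamma$, then $p\ge(1-o(1))\log T$.*

The next theorem shows that the same exponents are optimal in terms of $\operatorname{ht}(Y)$.

**Theorem C.** *Every datum satisfies $\operatorname{vol}(Y)\ll_{N,\varepsilon}T^{1+\varepsilon}$. Hence $\operatorname{ht}(Y)=T^{1+o(1)}$.*

Three questions are left open. We do not prove unconditionally that $\beta$ can always be taken to be $1$. For general non-semisimple $G$, we attain the best exponents of $T$ and of $\operatorname{ht}(g)$ separately, not simultaneously. Finally, the examples in B(1) are unipotent, so the exponent of $T$ may be smaller within the class of semisimple groups.

### Method

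As in [MST] and [LM], a spectral gap makes translates of small neighbourhoods meet. We use neither an effective Levi decomposition nor Prasad's volume formula. There are two main new ingredients.

The first is that the integral points of $G$ have $q$-adic measure $\gg_N1$ at *every* prime $q$, however bad the reduction (§4). The use of exponentials there is inspired by Nori [No].

The second is a way of leaving the cusp at optimal cost (§6). It combines an ultrametric form of quantitative non-divergence, in the spirit of Kleinbock–Margulis [KM] and de Saxcé [dS], with Borel's fixed point theorem.

## 2. Notation

Implied constants depend only on $N$ and $\varepsilon$. The letter $C$ denotes varying constants depending only on $N$. At the real place we now use Euclidean and Hilbert–Schmidt norms, which changes only the implied constants.

Let $\pi:G\to H=G/R$ be the quotient map. It is surjective on rational, local and adelic points. Identify the Lie algebras $\mathfrak r\subset\mathfrak g$ with subspaces of $M_N(\mathbb Q)$, and let $\mathfrak r_{\mathbb Z},\mathfrak g_{\mathbb Z}$ be their lattices of integral matrices. Give $\mathfrak h=\mathfrak g/\mathfrak r$ the quotient lattice $\mathfrak h_{\mathbb Z}$ and the quotient norm. Then $\|[X,X']\|\le2\|X\|\|X'\|$ on $\mathfrak h_{\mathbb R}$.

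Put $V^0=V=\mathbb Q^N$ and $V^{j+1}=\mathfrak rV^j$. Let $s$ be minimal with $V^s=0$. The group $H$ acts with finite kernel on
$$Q=\bigoplus_{j=0}^{s-1}Q^j,\qquad Q^j=V^j/V^{j+1}.$$
An element of $G$ or $\mathfrak g$ has the same characteristic polynomial on $V$ as on $Q$.

Given $N$, there are only finitely many possibilities for $(H,Q)$ over $\overline{\mathbb Q}$. In particular, the centre of $H$ and $\ker\iota$ have bounded order. We fix $p_0=p_0(N)$, large enough for the finitely many requirements made below.

Let $E$ be a rational representation of $G$, with a lattice $E_{\mathbb Z}$ and a Euclidean norm. For $g\in G(\mathbb A)$, let $E_g$ be the Euclidean lattice
$$E_g=\{w\in E:\ g_qw\in E_{\mathbb Z_q}\text{ for all }q\},\qquad\text{with norm }\|g_\infty w\|.$$
For a rational subspace $W\subset E$, the covolume of $W\cap E_g$ is $c_g(W)=\prod_v\|g_vw\|_v$, where $w$ spans $\det W$. We set $c_g(0)=1$ and use the same notation for $H$. Covolumes are submodular:
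$$c_g(W+W')\,c_g(W\cap W')\le c_g(W)\,c_g(W').\tag{2.1}$$
Since $G$ has no nontrivial characters, a $G$-invariant subspace $W_0\subset W$ satisfies
$$c_g(W_0)=c_1(W_0),\qquad c_g(W/W_0)=c_g(W)/c_1(W_0).\tag{2.2}$$
Minkowski's theorem gives $\operatorname{ht}(g)\ge1$ and
$$c_g(W)\gg\operatorname{ht}(g)^{-\dim W}\qquad(W\subset V).\tag{2.3}$$

Put $T_R=c_1(\mathfrak r)\asymp\operatorname{ht}(R)$ and $T_H=c_1(\mathfrak h)$, so that $T_RT_H\asymp T$. Nonzero integral matrices have norm at least one. Hence Minkowski's second theorem gives a basis of $\mathfrak r_{\mathbb Z}$ with
$$\|X_i\|\ll T_R\quad\text{for all } i.\tag{2.4}$$

Finally, fix $\eta>0$, small in terms of $N$ and $\varepsilon$, and put
$$K_q=\{g\in G(\mathbb Q_q):|g|_q=1\},\qquad U=\exp\{X\in\mathfrak g_{\mathbb R}:\|X\|<\eta\}\times\prod_qK_q.$$

## 3. Good primes

Let $D\ge1$ be the absolute value of the discriminant of the Killing form $\mathsf k$ on $\mathfrak h_{\mathbb Z}$. Call $p$ *good* if $p>p_0$ and $p\nmid D$.

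**Lemma 1.** *We have $D\ll T_H^2$; in particular $T_H\gg1$ and $T_H,T_R\ll T$. There is a good prime $p\le(1+\varepsilon)\log T+O(1)$.*

*Proof.* The Killing form has bounded entries in an orthonormal basis, which gives the first assertions.

We claim that no odd prime $q$ divides $D$ exactly once. Otherwise $\mathfrak h_{\mathbb Z_q}=\Lambda\perp\mathbb Z_qe$, with $\Lambda$ unimodular and $\mathsf k(e,e)$ of valuation one. For integral $X,X'$,
$$\mathsf k([e,X],e)=0,\qquad \mathsf k([e,X],X')=\mathsf k(e,[X,X'])\in q\mathbb Z_q.$$
Thus $[e,X]\in q\Lambda$. So $\operatorname{ad}e\equiv0\pmod q$ and $q^2\mid\mathsf k(e,e)$, a contradiction.

It follows that $\prod_{q\mid D}q\ll\sqrt D\ll T$. The least good prime therefore satisfies $\sum_{q<p}\log q\le\log T+O(1)$. Apply the prime number theorem. ∎

Let $p$ be good. By [Va, Corollary 1.3], a Lie lattice with unimodular Killing form is the Lie algebra of an adjoint group scheme extending the adjoint group. Its simply connected cover is étale, since $p>p_0$. Hence $H_{\mathbb Q_p}$ extends to a semisimple group scheme $\mathcal H/\mathbb Z_p$ with Lie algebra $\mathfrak h_{\mathbb Z_p}$.

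Choose opposite Borel subgroups $\mathcal B^\pm$ over $\mathbb Z_p$. Let $\mathfrak n^\pm\subset\mathfrak h_{\mathbb Z_p}$ be their nilradicals, and let $S$ be the maximal split torus in $\mathcal B^+\cap\mathcal B^-$.

**Lemma 2.** *Let $p$ be good.*

(a) *$\pi(K_p)\supset\mathcal H(\mathbb Z_p)$.*

(b) *Each $a\in S(\mathbb Q_p)$ has a lift $\tilde a\in G(\mathbb Q_p)$ with $|\tilde a|_p=\max_{\chi,\pm}|\chi(a)|_p^{\pm1}$, where $\chi$ runs over the weights of $S$ on $Q$.*

*Proof.* (a) An integral lift of an element of $\mathfrak n^\pm$ is a nilpotent matrix. As $p>N$, its exponential lies in $K_p$. So the compact group $\pi(K_p)$ contains $\exp\mathfrak n^\pm$.

These two subgroups topologically generate $\mathcal H(\mathbb Z_p)$. Modulo $p$ this is Steinberg's theorem for simply connected groups. On each successive congruence quotient it holds because $\mathfrak n^\pm$ generate $\mathfrak h_{\mathbb F_p}$ as an $\mathcal H(\mathbb F_p)$-module.

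(b) Since $p>p_0$, there is an integral $X\in\operatorname{Lie}S$ on which distinct weights take distinct values modulo $p$. Lift it to $\tilde X\in\mathfrak g_{\mathbb Z_p}$. The semisimple part of $\tilde X$ is tangent to a maximal $\mathbb Q_p$-torus $\tilde S$ of $\pi^{-1}(S)$, and $\pi:\tilde S\to S$ is an isomorphism.

The weight spaces of $\tilde S$ in $\mathbb Q_p^N$ are the generalized eigenspaces of the integral matrix $\tilde X$. Distinct eigenvalues are incongruent, so $\mathbb Z_p^N$ is the direct sum of its intersections with these spaces. Take $\tilde a\in\tilde S(\mathbb Q_p)$. ∎

## 4. Volume

Put $G'=\iota(G)$, $d=\dim G$, and $K'_q=G'(\mathbb Q_q)\cap\mathrm{SL}_N(\mathbb Z_q)$. In the next lemma $q$ need not be good.

**Lemma 3.** *If $q>p_0$, the reduction of $K'_q$ modulo $q$ has at least $(q-1)^d$ elements.*

*Proof.* Let $\mathbb F=\overline{\mathbb F}_q$, let $\mathcal O$ be its ring of Witt vectors, and let $E=\mathcal O[1/q]$. Put $\mathcal K=G'(E)\cap\mathrm{GL}_N(\mathcal O)$, with reduction $\overline{\mathcal K}\subset\mathrm{GL}_N(\mathbb F)$.

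Let $J$ be the group generated by all closed connected subgroups of $\mathrm{GL}_N(\mathbb F)$ contained in $\overline{\mathcal K}$. It is closed, connected, Frobenius-stable, and contained in $\overline{\mathcal K}$. We show that $\operatorname{Lie}J$ contains the reduction $\bar X$ of every $X\in\mathfrak g_{\mathcal O}$.

Suppose first that $\bar X$ is nilpotent. For $n\ge N$, the matrix $X^n/n!$ has valuation at least $n/(2N)-n/(q-1)>0$. Therefore $\exp(tX)$ converges to an element of $\mathcal K$ for each $t\in\mathcal O$. It reduces to the one-parameter subgroup $\sum_{n<N}\bar t^{\,n}\bar X^n/n!$. Hence $\bar X\in\operatorname{Lie}J$.

For general $X$, Hensel's lemma gives an $X$-stable decomposition $\mathcal O^N=\bigoplus_\xi L_\xi$, indexed by the distinct eigenvalues of $\bar X$. Over $\bar E$, choose a maximal torus of $G'$ to which the semisimple part of $X$ is tangent, and diagonalize this torus. Each basis vector lies in one of the spaces $L_\xi\otimes\bar E$, so the basis is partitioned into blocks.

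Let $P\subset\mathbb Z^N$ be the cocharacter lattice of the torus. Let $P'\subset\mathbb Z^N$ consist of the vectors that are constant on blocks. Both lattices are saturated. The torus is a maximal torus of a semisimple subgroup of $\mathrm{GL}_N$, so there are only $O_N(1)$ possible pairs $(P,P')$. Consequently, for $q>p_0$,
$$(P\otimes\mathbb F)\cap(P'\otimes\mathbb F)=(P\cap P')\otimes\mathbb F.$$

The reduced vector of eigenvalues of $X$ lies in the left side. Hence there are $\mu_i\in P\cap P'$ and $t_i\in\mathcal O$ such that $X-\sum t_i\,d\mu_i(1)$ is nilpotent modulo $q$. Each $\mu_i$ is a cocharacter of $G'$ acting by scalars on every $L_\xi$. So $d\mu_i(1)\in\mathfrak g_{\mathcal O}$, and $\mu_i(\mathcal O^\times)\subset\mathcal K$ reduces to a torus in $J$. Together with the nilpotent case, this gives $\bar X\in\operatorname{Lie}J$.

Thus $\dim J\ge d$. The standard lower bound for connected groups [No, Lemma 3.5] gives $|J(\mathbb F_q)|\ge(q-1)^d$.

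It remains to lift these points to $\mathbb Z_q$. For $n\ge1$, the congruence subgroups of $\mathcal K$ are $\mathcal K_n=\exp(q^n\mathfrak g_{\mathcal O})$. On $\mathcal K_n/\mathcal K_{n+1}\cong\mathfrak g_{\mathbb Z}\otimes\mathbb F$, the map $\mathrm{Fr}-1$ is surjective. So if $u\in\mathcal K$ and $u^{-1}\mathrm{Fr}(u)\in\mathcal K_n$, we can multiply $u$ by an element of $\mathcal K_n$ to arrange $u^{-1}\mathrm{Fr}(u)\in\mathcal K_{n+1}$. In the limit, every element of $J(\mathbb F_q)$ lifts to $K'_q$. ∎

Normalize invariant volume forms on $G,G',R,H$ by the lattices $\mathfrak g_{\mathbb Z},\mathfrak g_{\mathbb Z},\mathfrak r_{\mathbb Z},\mathfrak h_{\mathbb Z}$. Denote the resulting local measures by $\omega$. The product of the local measures on $H$ is the Tamagawa measure $m$. By Weil's conjecture, proved by Langlands, Lai, Kottwitz [Ko] and Chernousov, $m$ induces a probability measure on $[H]=H(\mathbb A)/H(\mathbb Q)$. The same holds for $G$.

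**Proposition 4.** $m(\pi(U))\gg T_H^{-1-\varepsilon}$.

*Proof.* On the $\eta$-ball in $\mathfrak h_{\mathbb R}$ we have $\|\operatorname{ad}X\|_{\rm op}\le2\eta$. So the exponential is injective there and has Jacobian $\asymp1$. The real factor of $m(\pi(U))$ is therefore $\asymp T_H^{-1}$.

For every prime $q$ we have $\omega(K'_q)\ge C^{-1}$. Indeed, for $q>p_0$, Lemma 3 gives $\omega(K'_q)\ge(1-1/q)^d$. For $q\le p_0$, the subset $\exp(q^2\mathfrak g_{\mathbb Z_q})$ has measure $q^{-2d}$.

By local duality and the local Euler characteristic formula,
$$[K'_q:\iota(K_q)]\le|H^1(\mathbb Q_q,\ker\iota)|\le|\ker\iota|^3.$$
Hence $\omega(K_q)\ge C^{-1}$. The logarithm maps $K_q\cap R$ into $\frac1{N!}\mathfrak r_{\mathbb Z_q}$ and preserves measure. Therefore
$$\omega(\pi K_q)=\omega(K_q)/\omega(K_q\cap R)\ge C^{-1}.$$

For good $q$, Lemma 2 and the order formula for finite semisimple groups give the better bound
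$$\omega(K_q)=\omega(\pi K_q)\ge q^{-\dim H}|\mathcal H(\mathbb F_q)|\ge(1-q^{-2})^N.$$
Multiply these estimates, using $\prod_{q\mid D}C\ll D^{\varepsilon/2}\ll T_H^\varepsilon$. ∎

*Proof of Theorem C.* The same local estimates, with real factor $\asymp T^{-1}$, show that $U$ has Tamagawa measure $\gg T^{-1-\varepsilon}$. Push this measure forward by $\iota$. The lattice $\iota(G(\mathbb Q))$ then has covolume $|(\ker\iota)(\mathbb Q)|\ll1$, so $Y$ has mass $\ll1$. Since $\iota(U)\subset\Omega$ for small $\eta$, the theorem follows. ∎

For $x\in H(\mathbb A)$, let $\mathcal N(x)$ be the image of $\pi(U)x$ in $[H]$. Let $\nu(x)$ be the number of vectors of norm at most one in the lattice $\mathfrak h_x$.

**Lemma 5.** *We have $m(\mathcal N(x))\gg T_H^{-1-\varepsilon}/\nu(x)$. The factor $\nu(x)$ can be omitted if $H$ is $\mathbb Q$-anisotropic. For every $g\in G(\mathbb A)$,*
$$m(\mathcal N(\pi g))\gg T^{-1-\varepsilon}\operatorname{ht}(g)^{-N(N-1)}.\tag{4.1}$$

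*Proof.* The multiplicity of $\pi(U)\to\mathcal N(x)$ is at most the number of $\gamma\in H(\mathbb Q)$ with $x\gamma x^{-1}=\pi(u)$ for some $u\in U^{-1}U$.

The characteristic polynomial of such a $\gamma$ on $Q$ equals that of every $\iota(u_v)$. It is therefore integral and close to $(t-1)^N$, hence equal to it. So $\gamma$ acts on $Q$ as $\exp X$, for a nilpotent $X\in\mathfrak h$. This $X$ determines $\gamma$ up to the centre of $H$, and $X=0$ if $H$ is anisotropic.

The element $\operatorname{Ad}(x_v)X$ is the image of $\log\iota(u_v)$. Thus $N!X$ lies in $\mathfrak h_x$ and has norm at most one. The multiplicity is $O(\nu(x))$, and Proposition 4 gives the first two assertions.

By Minkowski's second theorem and (2.2),
$$\nu(\pi g)\ll\max_{W\subset\mathfrak h}c_{\pi g}(W)^{-1}=T_R\max_{\mathfrak r\subset W\subset\mathfrak g}c_g(W)^{-1}.$$
Let $\lambda_1\le\dots\le\lambda_N$ be the successive minima of $V_g$; their product is $\asymp1$. Using a reduced basis, we see that the successive minima of $\operatorname{End}(V_g)$ are $\asymp\lambda_i/\lambda_j$. Hence every rational subspace $W\subset M_N(\mathbb Q)$ satisfies
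$$c_g(W)\gg\prod_{i<j}\frac{\lambda_i}{\lambda_j}\asymp\prod_{k=1}^{N-1}(\lambda_1\cdots\lambda_k)^2\gg\operatorname{ht}(g)^{-N(N-1)}.$$
This proves (4.1). ∎

## 5. The spectral gap

**Proposition 6.** *Let $p$ be good. Let $\mathcal A_1,\mathcal A_2\subset[H]$ be $\mathcal H(\mathbb Z_p)$-invariant measurable sets with $m(\mathcal A_1)m(\mathcal A_2)\ge\Delta^{-2}$. Then there is $h\in G(\mathbb Q_p)$ with*
$$\pi(h)\mathcal A_1\cap\mathcal A_2\ne\emptyset,\qquad |h|_p\ll p^C\Delta^{\beta(N-s)+\varepsilon}.$$

*Proof.* Write $H=\prod H_i$, where $H_i=\operatorname{Res}_{F_i/\mathbb Q}H_i'$ and $H_i'$ is absolutely almost simple. For each $i$ choose a place $v\mid p$ of $F_i$. It is unramified, say of degree $f_i$. The highest root gives an integral homomorphism $\phi_i:\mathrm{SL}_2(F_{i,v})\to H_i'(F_{i,v})$. Put
$$a_i(n)=\phi_i(\operatorname{diag}(p^{-n},p^n))\in S(\mathbb Q_p).$$
For $\mathcal H(\mathbb Z_p)$-fixed unit vectors $\psi,\psi'\in L^2_0([H_i])$ we have
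$$|\langle a_i(n)\psi,\psi'\rangle|\le(2n+1)\,p^{-\delta_if_in},\qquad
\delta_i=\begin{cases}1&H_i(\mathbb R)\cong\mathrm{SU}_2,\\ 1-2\theta&H_i(\mathbb R)\cong\mathrm{SL}_2(\mathbb R),\\ 1/2&\dim H_i>3.\end{cases}\tag{5.1}$$

In the first two cases $H_i$ is the norm-one group of a rational quaternion algebra. Then (5.1) is the usual bound for spherical functions, combined with the Jacquet–Langlands correspondence and with Deligne's theorem or the definition of $\theta$, respectively.

In the last case we use [GMO, Theorem 1.11], which rests on work of Clozel and Oh. For a dense set of vectors in $L^2_0$, it bounds the matrix coefficients on $H_i'(F_{i,v})$ by a constant times $\xi_v^{1/2}$. Here $\xi_v$ is Oh's function, which satisfies $\xi_v(a)\le|\tilde\alpha(a)|_v^{-1/2+o(1)}$ for dominant $a\to\infty$, with $\tilde\alpha$ the highest root. So the restriction to $\mathrm{SL}_2(F_{i,v})$ is strongly $L^{r}$ for every $r>4$. By [CHH], its spherical unit coefficients are bounded, *with constant one*, by the square root of the Harish-Chandra function. That function is at most $(2n+1)p^{-f_in}$ at $\operatorname{diag}(p^{-n},p^n)$, which gives (5.1).

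Let $n_i$ be minimal such that the right side of (5.1) is less than $\Delta^{-1}$. Then $p^{f_in_i}\ll p^C\Delta^{1/\delta_i+\varepsilon}$. Put $a=\prod a_i(n_i)$. From the decomposition $L^2([H])=\bigotimes_i(\mathbb C\oplus L^2_0([H_i]))$ we get
$$|m(a\mathcal A_1\cap\mathcal A_2)-m(\mathcal A_1)m(\mathcal A_2)|<\Delta^{-1}\sqrt{m(\mathcal A_1)m(\mathcal A_2)}.$$
Hence $a\mathcal A_1$ meets $\mathcal A_2$.

Let $k_i$ be the largest weight on $Q$ of the coroot of the highest root of an absolutely simple factor of $H_i$. By Galois conjugacy, it does not depend on the factor. Lemma 2 gives a lift $h$ of $a$ with $|h|_p\le\prod_ip^{f_in_ik_i}$. After rescaling $\varepsilon$, it suffices to prove
$$\sum_{\dim H_i=3}k_i+\sum_{\dim H_i>3}2k_i\le N-s.\tag{5.2}$$

Over $\overline{\mathbb Q}$, the module $Q$ has at least $s$ irreducible constituents $M$. Each is a tensor product $\bigotimes_\sigma M_\sigma$ over the absolutely simple factors $\sigma$ of $H$. Therefore
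$$N-s\ge\sum_M(\dim M-1)\ge\sum_\sigma\max_M(\dim M_\sigma-1).$$
Each $\sigma$ belonging to $H_i$ contributes at least $k_i$. This suffices when $\dim H_i=3$ or $F_i\ne\mathbb Q$.

In the remaining case $\sigma$ has rank at least two. Grade by the coroot of its highest root. The lowest root vector is a bracket of two vectors of degree $-1$. So a module with top degree $k_i>0$ also has nonzero vectors of degree $k_i-1$. It then has $\mathrm{SL}_2$-constituents of dimensions $k_i+1$ and $k_i$, and $\sigma$ contributes at least $2k_i$. This proves (5.2). ∎

## 6. Leaving the cusp

Fix a good prime $p$. In this section, $i$ indexes the *absolutely* simple factors of $\mathcal H$, and $\rho_i$ is the sum of the positive coroots of the $i$-th factor. For a set $I$ of indices, put $\rho_I=\sum_{i\in I}\rho_i$, and let $e_I$ be the sum of the simple root vectors of those factors.

The subquotient lattices $Q^j_{\mathbb Z_p}$ are $\mathcal H$-modules. Indeed, they are stable under its Lie algebra and, as $p>N$, under divided powers of root vectors.

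Because there are finitely many types, the following characteristic-zero facts persist over $\overline{\mathbb F}_p$ for $p>p_0$. The constituents $M$ of $Q$, and their tensor factors, are irreducible modules for the Lie algebra. In the grading of $M$ by $\rho_I$, the map $e_I^n$ is injective from degree $-n$ to degree $n$.

**Lemma 7.** *Work over $\overline{\mathbb F}_p$. Let $M$ be such a constituent, with highest weight $\lambda_M$, and let $\mu=\sum n_i\rho_i$ with integers $n_i\ge0$. Suppose that the $i$-th factor acts nontrivially on $M$, and that $n_i$ is maximal among the factors that do. If $W\subset M$ is $\mathcal B^+$-stable but not $\mathfrak h_i$-stable, then the $\mu$-weight of $\det W$ is at least $\langle\lambda_M,\mu\rangle$.*

*Proof.* On $M$, the cocharacter $\mu$ equals $\sum_{t=1}^{n_i}\rho_{I_t}$, where $I_t$ consists of the factors $i'$ acting nontrivially on $M$ with $n_{i'}\ge t$. Every $I_t$ contains $i$. So it suffices to treat $\mu=\rho_I$ with $i\in I$.

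Put $k=\langle\lambda_M,\rho_I\rangle$ and write $W=\bigoplus_{|n|\le k}W_n$. Applying $e_I^n$ shows that $\dim W_n\ge\dim W_{-n}$ for $n>0$.

Write $M=M'\otimes M''$, with $M'$ irreducible for the factors in $I$. Then $W_{\pm k}=v^\pm\otimes E^\pm$, where $v^\pm$ are the highest and lowest weight vectors of $M'$. As $v^-$ generates $M'$ under $\mathfrak n^+$, we have $M'\otimes E^-\subset W$. The same argument for the annihilator of $W$ gives $W\subset M'\otimes E^+$.

Since $W$ is not $\mathfrak h_i$-stable, $E^-\ne E^+$. Thus $\dim W_k>\dim W_{-k}$, and $\sum_n n\dim W_n\ge k$. ∎

**Proposition 8.** *For every $g\in G(\mathbb A)$ there is $y\in G(\mathbb Q_p)$ with*
$$|y|_p\ll p^C\operatorname{ht}(g)^{N-1}T_R^{N^2/4},\qquad \nu(\pi(yg))\ll p^C.$$

*Proof.* Put $x=\pi(g)$. By (2.4), $V^j$ is spanned by integral vectors of length $\ll T_R^j$. Since $\dim V^j\le N-j$,
$$1\le c_1(V^j)\ll T_R^{N^2/4}.$$
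Rescale the subquotient Euclidean norm on $Q^j$ so that $c_1(Q^j)=1$. Let $W\subset Q^j$ have preimage $\tilde W\subset V^j$, and put $t=\dim W/\dim Q^j$. Then
$$c_x(W)=c_g(\tilde W)\,c_1(V^j)^{-t}c_1(V^{j+1})^{t-1}.$$
By (2.3) and $c_g(V)=1$, there is an integer $L\ge1$ such that
$$p^L\ll p\operatorname{ht}(g)^{N-1}T_R^{N^2/4},\qquad c_x(W)>p^{-L}\quad\text{for all } j \text{ and all }W\subset Q^j.\tag{6.1}$$

**Step 1: a cocharacter.** Start with real parameters $\tau_i=0$ and increase them at a common speed. Whenever a constituent $M$ reaches $\langle\lambda_M,\sum\tau_i\rho_i\rangle=L$, freeze the parameters of all factors acting nontrivially on $M$. Eventually every parameter is frozen.

Put $\mu=\sum\lceil\tau_i\rceil\rho_i$. The procedure is Galois-invariant, so $\mu$ is a cocharacter of $S$. It has two properties:

- All its weights on $Q$ have absolute value at most $L+C$.
- For each $i$, a constituent $M(i)$ that first froze $\tau_i$ satisfies the hypotheses of Lemma 7 for $i$, and $\langle\lambda_{M(i)},\mu\rangle\ge L$.

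Let $a=\mu(p^{-1})$, and put $x(z)=a\exp(z)x$ for $z\in\mathfrak n^+$. By Lemma 2, $a\exp(z)$ has a lift $y$ with $|y|_p\le p^{L+C}$. It remains to find $z$ such that every nonzero vector in $\mathfrak h_{x(z)}$ has norm $\gg p^{-C}$.

**Step 2: non-divergence.** A *ball* is a coset of $p^k\mathfrak n^+$ in $\mathfrak n^+$. Its *children* are the cosets of $p^{k+1}\mathfrak n^+$ that it contains. For a ball $B$ and a rational subspace $W\subset Q^j$, put
$$f_B(W)=\max_{z\in B}\log_pc_{x(z)}(W).$$

As a function of $z$, the covolume $c_{x(z)}(W)$ is a constant times the norm of a $p$-adic polynomial map of degree at most $N^2$. After rescaling $B$ to the unit ball, the maximum of this norm is the largest norm of a coefficient, because $p>N^2$. This observation and the Schwartz–Zippel bound give:

(i) $f_B(W)-N^2\le f_{B'}(W)\le f_B(W)$ for each child $B'$ of $B$.

(ii) On all but a proportion at most $N^2/p$ of the children, $\log_pc_{x(z)}(W)$ is identically $f_B(W)$.

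By (ii), the maxima for $W+W'$ and $W\cap W'$ are attained at a common point. So (2.1) yields
$$f_B(W+W')+f_B(W\cap W')\le f_B(W)+f_B(W').\tag{6.2}$$

We treat all $Q^j$ simultaneously, suppressing $j$ where possible. Let $n=\dim Q^j$. Let $F$ be the largest convex function on $[0,n]$ with $F(\dim W)\le f_{\mathfrak n^+}(W)$ for all $W$. Then $F(0)=F(n)=0$, so $F\le0$. Put $F^*(k)=F(k)-N^2k(n-k)$. We construct a chain of balls, each a child of the previous one, satisfying
$$f_B(W)\ge F^*(\dim W)\quad\text{for all }W.\tag{6.3}$$

This holds for $B=\mathfrak n^+$. Given a ball $B$ satisfying (6.3), call $W$ *critical* if $f_B(W)<F^*(\dim W)+N^2$. For $e\ge1$,
$$F^*(k+e)+F^*(k-e)\ge2F^*(k)+2N^2.$$
So (6.2) and (6.3) exclude two distinct critical subspaces of the same dimension in one $Q^j$. There are therefore at most $2N$ critical subspaces in total. By (ii), some child preserves $f_B$ on all of them. By (i), this child satisfies (6.3).

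Let $z$ be the intersection of the chain. Then $c_{x(z)}(W)\ge p^{F(\dim W)-N^4}$ for all $W$.

**Step 3: short vectors lower a sequence of subspaces.** Let $0=d_0<\dots<d_r=n$ be the vertices of $F$, and let $\sigma_l$ be its slope on $[d_{l-1},d_l]$. Only finitely many subspaces have covolume below a given bound. Hence there are subspaces $W_l$ of dimension $d_l$ with $f_{\mathfrak n^+}(W_l)=F(d_l)$.

A vector $w\in Q^j_{x(z)}$ outside $W_{l-1}$ has norm at least
$$c_{x(z)}(W_{l-1}+\mathbb Qw)/c_{x(z)}(W_{l-1})\ge p^{\sigma_l-N^4}.$$
On the other hand, let $W'\subset W_l$ be the hyperplane spanned by vectors attaining the first $d_l-1$ successive minima of $W_l\cap Q^j_{x(z)}$. The last minimum is
$$\ll c_{x(z)}(W_l)/c_{x(z)}(W')\le p^{\sigma_l+N^4}.$$

An element of $\mathfrak h_{x(z)}$ maps $Q^j_{x(z)}$ into itself, with operator norm at most its own norm. Suppose, for a contradiction, that some $0\ne X\in\mathfrak h_{x(z)}$ has norm less than a sufficiently small constant times $p^{-2N^4}$. The two estimates give
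$$XW_l\subset W_{l-1}\qquad\text{for all } l\ge 1, \text{ in every }Q^j.\tag{6.4}$$

Let $w_l$ be a primitive $p$-adic vector spanning $\det(x_pW_l)$. Since $f_{\mathfrak n^+}(W_l)\le0$, (6.1) gives
$$\|a\exp(z')w_l\|_p<p^L\qquad\text{for all }z'\in\mathfrak n^+.\tag{6.5}$$

**Step 4: degeneration.** Let $\bar W_l$ be the reduction modulo $p$ of the saturated lattice in $x_pW_l$. Let $\bar X\ne0$ be the reduction of a primitive multiple of $\operatorname{Ad}(x_p)X$. These satisfy (6.4).

By (6.5), for every $z'\in\mathfrak n^+\otimes\mathbb F_p$ the vector $\exp(z')\bar w_l$ has components only in $\mu$-weights less than $L$. This is a system of polynomial equations of degree less than $p$, so it also holds for all $z'$ over $\overline{\mathbb F}_p$. The sum of those weight spaces is $\mathcal B^-$-stable, and the big cell is dense. Hence the whole $\mathcal H(\overline{\mathbb F}_p)$-orbit of $\bar w_l$ lies in that sum.

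Consider the tuple formed by all the $\bar W_l$, for all $j$, and the line through $\bar X$. By Borel's fixed point theorem, its orbit closure in a product of Grassmannians contains a $\mathcal B^+$-fixed tuple $((W'_l),[X'])$. It still satisfies (6.4), and each $\det W'_l$ has $\mu$-weight less than $L$. Moreover, $X'$ is a highest root vector of some factor $\mathfrak h_i$.

Take $Q^j$ having $M=M(i)$ as a constituent, and fix a composition series of its reduction. The space $W'_l$ induces a $\mathcal B^+$-stable subspace of each composition factor. The determinants of these subspaces have dominant weights, whose sum is the weight of $\det W'_l$. So the subspace $W_{l,M}$ induced in $M$ has determinant of $\mu$-weight less than $L\le\langle\lambda_M,\mu\rangle$. By Lemma 7, it is $\mathfrak h_i$-stable.

Write $M=M_i\otimes M''$, with $M_i$ irreducible for $\mathfrak h_i$. Then $W_{l,M}=M_i\otimes E_l$, with $E_0=0$ and $E_r=M''$. As $X'$ acts nontrivially on $M_i$, (6.4) forces $E_l\subset E_{l-1}$ for every $l$. This is impossible, so no such $X$ exists. ∎

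## 7. The radical, and the proof of Theorem A

**Lemma 9.** *Let $p>N$. For every $r\in R(\mathbb A)$ there is $\gamma\in R(\mathbb Q)$ with*
$$|r\gamma|_q=1\ \ (q\ne p),\qquad\|\iota(r\gamma)_\infty-1\|\le C\eta,\qquad|r\gamma|_p\ll(pT_R)^{s-1}.$$

*Proof.* With the basis (2.4), choose $n\ge0$ minimal such that all $Y_i=N!\,p^{-n}X_i$ have real norm at most $\eta$. Then $p^n\ll pT_R$.

Let $\mathfrak r=\mathfrak r_1\supset\dots\supset\mathfrak r_s=0$ be the lower central series. The brackets of length $j$ in the $Y_i$ generate a lattice $\Lambda_j\subset\mathfrak r_j$ of covering radius at most $C\eta$. So every element of $\mathfrak r_j(\mathbb A)$ is congruent modulo $\mathfrak r_j(\mathbb Q)$ to some $Z_j$ whose real component has norm at most $C\eta$ and whose finite part lies in $\Lambda_j\otimes\widehat{\mathbb Z}$. Applying this successively in the abelian quotients of the lower central series gives $\gamma\in R(\mathbb Q)$ with
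$$r\gamma=\exp Z_1\cdots\exp Z_{s-1}.$$

The real estimate follows. At $q\ne p$, each $Z_j$ lies in $N!\,M_N(\mathbb Z_q)$, so its exponential is integral. At $p$, the product and its inverse lie in the $\mathbb Z_p$-algebra generated by the $Y_i$. Products of $s$ elements of $\mathfrak r$ vanish, so all elements of this algebra have norm at most $p^{n(s-1)}$. ∎

*Proof of Theorem A.* We may assume $\varepsilon\le1$. Let $p$ be the good prime of Lemma 1, so that $p^C\ll T^\varepsilon$. By Lemma 2, the sets $\mathcal N(x)$ are $\mathcal H(\mathbb Z_p)$-invariant.

Given $y\in G(\mathbb Q_p)$, apply Proposition 6 to $\mathcal N(1)$ and $\mathcal N(\pi(yg))$, with $\Delta^{-2}$ the product of their measures. We obtain $h\in G(\mathbb Q_p)$, $u_1,u_2\in U$, $\gamma_0\in G(\mathbb Q)$ and $r\in R(\mathbb A)$ such that
$$g\gamma_0=y^{-1}u_2^{-1}h\,u_1r.$$
Choose $\gamma_1$ for $r$ by Lemma 9, and put $\gamma=\gamma_0\gamma_1$. Then $|g\gamma|_q=1$ for $q\ne p$, and $\|\iota(g\gamma)_\infty-1\|\le C\eta\le\varepsilon$. Also
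$$|g\gamma|_p\ll p^C\,|y|_p\,\Delta^{\beta(N-s)+\varepsilon}\,T^{s-1}.\tag{7.1}$$

By (4.1), $m(\mathcal N(1))\gg T^{-1-\varepsilon}$. Lemma 5 now allows the following choices.

- With $y$ from Proposition 8, we have $|y|_p\ll p^C\operatorname{ht}(g)^{N-1}T_R^{N^2/4}$ and $\Delta\ll p^CT^{1+\varepsilon}$.
- With $y=1$, we have $\Delta\ll T^{1+\varepsilon}\operatorname{ht}(g)^{N(N-1)/2}$. The exponent of $\operatorname{ht}(g)$ in (7.1) is then at most $N^3$.
- If $H$ is anisotropic, $y=1$ gives $\Delta\ll T^{1+\varepsilon}$.

Since $\beta(N-s)+s-1\le\beta(N-1)$, the theorem follows after rescaling $\varepsilon$. ∎

## 8. Proof of Theorem B

**(1)** Let $J$ be the nilpotent Jordan block of size $N$. Take $X=\delta J\delta^{-1}$ with $\delta\in\mathrm{SL}_N(\mathbb Z)$ and $\|X\|\to\infty$, and let $G=\{\exp(tX)\}$. The matrix $X$ is primitive, so $T\asymp\|X\|$.

Given $p$, choose $\ell\in\{2,3\}\setminus\{p\}$. Let $g$ equal $\exp(X/\ell)$ at $\ell$ and $1$ elsewhere. Then $|g|_\ell\ll_N1$, so $\operatorname{ht}(g)\ll_N1$.

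Suppose $\gamma=\exp(tX)$ is $p$-admissible. Conjugating by $\delta^{-1}$ and reading the superdiagonal gives $|t|_\ell=\ell$, and $|t|_q\le1$ for $q\ne p,\ell$. The logarithm is a polynomial on unipotent matrices, so $|t|_\infty\ll_{N,b}T^{-1}$. By the product formula, $|t|_p\gg_{N,b}T$. The corner entry of $\exp(tJ)$ now gives $|g\gamma|_p\ge|t|_p^{N-1}\gg_{N,b}T^{N-1}$.

**(2)** Let $g_\infty=\operatorname{diag}(t^{-1},\dots,t^{-1},t^{N-1})$ with $t\ge1$, and let $g_q=1$ for all $q$. Then $\operatorname{ht}(g)=t$. The last row of $\gamma$ has a nonzero entry. Applying the product formula to it gives $|g\gamma|_\infty|g\gamma|_p\ge t^{N-1}$.

**(3)** It suffices to treat $N=3$, since we can add trivial summands. Let $z\to\infty$ through values for which the number of primes $q\le z$ is even, and let $P$ be their product. Let $\mathbb B$ be the indefinite quaternion algebra of discriminant $P$, with a maximal order $\mathcal O$. Let $G=\mathrm{SL}_1(\mathbb B)$ act by conjugation on the trace-zero subspace. The trace-zero lattice $\Lambda\subset\mathcal O$ has covolume $\asymp P$ in $\mathfrak{sl}_2(\mathbb R)$.

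As $\mathbb B$ is a division algebra, a unipotent one-parameter subgroup of $\mathrm{SL}_2(\mathbb R)$ preserves no rational line or plane. So, along a long enough piece of its orbit, every proper sublattice of $P^{-1/3}\Lambda$ attains covolume at least one. By quantitative non-divergence [KM, Theorem 5.2], some point of that orbit has shortest vector $\gg1$.

After conjugating, $\Lambda$ therefore has a basis $v_1,v_2,v_3$ such that the basis $(P^{-1/3}v_i)$ lies in a fixed compact set of bases. Use $(v_i)$ to define $\iota$. The matrices $\operatorname{ad}v_i$ are integral and have norm $\ll P^{1/3}$, so $T\ll P$. Also $T\to\infty$, since only finitely many subspaces have bounded height.

For every $q$, the compact group $K_q$ contains the maximal compact subgroup $\mathcal O_q^1$, and hence equals it. If $p\le z$, then $G(\mathbb Q_p)=K_p$. So for $g\in G(\mathbb R)$, every $p$-admissible $\gamma$ lies in $\mathcal O^1$.

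If such a $\gamma$ existed for every $g$, a compact subset of $\mathrm{SL}_2(\mathbb R)$ depending only on $b$ would surject onto $\mathrm{SL}_2(\mathbb R)/\mathcal O^1$. But this quotient has volume $\asymp\prod_{q\le z}(q-1)\to\infty$. Hence, for large $z$, we must have
$$p>z\sim\log P\ge\log T-O(1).\qquad∎$$
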